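\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\p}{\varphi}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\GM}{\mathrm{GM}^+(\omega_3,\omega_1)}
\newcommand{\ccw}{\tau_{\sigma\text{\rm-cw}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ims}{ims}
\DeclareMathOperator{\Lev}{Lev}
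\DeclareMathOperator{\htte}{ht}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title[Weakly Corson compacta and Valdivia trees]{Weakly Corson compacta and Valdivia trees\\ of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact tree is weakly Corson in the coarse wedge topology if and only if its nodes of uncountable cofinality admit an injective regressive map. Similar criteria describe the Valdivia and the weakly Valdivia trees, with no restriction on the height, and show that both properties pass to closed subspaces. It follows that a problem of Somaglia on trees of height $\omega_2$ is independent of ZFC, relative to large cardinals. We also extend the Russo--Somaglia characterisation of weakly Corson trees to all compact spaces. Finally, we prove in ZFC that every weakly Corson compact space has a dense set of $G_\delta$ points, which answers a question of Kalenda.
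\end{abstract}
\maketitle

\section{Introduction}

For a set $\Gamma$, let $\Sigma(\Gamma)$ be the subspace of $[0,1]^\Gamma$ formed by the points with countable support. Up to homeomorphism, the compact subsets of these spaces are the \textit{Corson compacta}, and their countably compact subsets are the \textit{Corson countably compact} spaces. When a compact space $K$ is embedded in $[0,1]^\Gamma$, its trace on $\Sigma(\Gamma)$ is called a \textit{$\Sigma$-subset} of $K$, and $K$ is \textit{Valdivia} if it has a dense $\Sigma$-subset; see the survey \cite{K2}. Following Kalenda \cite{K1}, a compact space is \textit{weakly Corson} if it is a continuous image of a Corson countably compact space, and \textit{weakly Valdivia} if it is a continuous image of a Valdivia compactum.

Kalenda asked whether weakly Corson compacta have dense sets of $G_\delta$ points, and whether a compactum is weakly Corson as soon as all its closed subsets are weakly Valdivia \cite[Questions 1 and 2]{K1}. Russo and Somaglia \cite{RS1} showed that the full binary tree of height $\omega_1+1$ is a counterexample to the second question. Their main theorem \cite[Theorem 4.2]{RS1} says that a tree $T$ is weakly Corson if and only if it is Corson countably compact in a certain finer topology, if and only if an auxiliary tree $\hat T$ is Valdivia. To apply it one has to recognise Valdivia trees. Somaglia \cite[Theorem 3.2]{S2} did this for trees of height less than $\omega_2$. He proved that his conditions are necessary in general, and left the remaining case open.

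\begin{question}[Somaglia, {\cite[Problem 3.3]{S2}}]\label{q: Somaglia}
Let $T$ be a tree of height at most $\omega_2$, and let $R(T)$ be the set of its non-maximal nodes of uncountable cofinality. Suppose that each node in $R(T)$ has finitely many immediate successors, and that the trace of $R(T)$ on each level is a union of $\omega_1$ relatively discrete sets. Is $T$ Valdivia?
\end{question}

Our main result, Theorem \ref{t: main}, gives order-theoretic criteria that hold for all trees. Call a set of nodes of uncountable cofinality \textit{free} if it admits an injective map $f$ with $f(t)<t$ for every $t$. Then a tree $T$ is
\begin{itemize}
\item weakly Corson exactly when the set of all its nodes of uncountable cofinality is free;
\item weakly Valdivia exactly when $R(T)$ is free;
\item Valdivia exactly when $R(T)$ is free and its nodes have finitely many immediate successors.
\end{itemize}
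The last two properties turn out to pass to all closed subsets of $T$, which confirms a suggestion made in \cite[Remark 2.4]{RS1}. The criteria also settle Question \ref{q: Somaglia}. The answer is negative if $2^\omega\leq\omega_2$, and positive in a model constructed by Mohammadpour and Veli\v{c}kovi\'c \cite{MV} from two supercompact cardinals (Theorem \ref{t: independence}).

Two further results concern arbitrary compacta. Theorem \ref{t: general} extends \cite[Theorem 4.2]{RS1} to all compact spaces. Theorem \ref{t: Gdelta} answers Kalenda's first question affirmatively in ZFC. This was known under the continuum hypothesis \cite[Corollary 3.14]{TT} and for trees \cite[Proposition 5.2]{RS1}.\smallskip

Section \ref{s: free} develops the combinatorics of free sets and uses it to construct Valdivia embeddings. Section \ref{s: general} is about general weakly Corson compacta. The criteria for trees are proved in Section \ref{s: trees} and applied to Question \ref{q: Somaglia} in Section \ref{s: omega2}. Section \ref{s: gdelta} deals with $G_\delta$ points.

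Compact spaces are Hausdorff. A subset of a space is \textit{countably closed} if it contains the closure of each of its countable subsets. The space $\Sigma(\Gamma)$ is Fr\'echet--Urysohn and normal \cite{C}, and its countable subsets have compact metrisable closures. In particular, its countably compact subsets are closed. Every $\Sigma$-subset of a compactum is Corson countably compact. Conversely, a Corson countably compact space $X$ is a $\Sigma$-subset of $\beta X$ \cite[Lemma 1.8 and Proposition 1.9]{K2}. Throughout, $\theta$ is a sufficiently large regular cardinal.

\section{Trees and free sets}\label{s: free}

We keep the notation of \cite{RS1}. All trees have a root $0_T$ and are chain complete, that is, every chain has a supremum. For a node $t$ of a tree $T$ we write $\hat t=\{s\colon s\leq t\}$ and $V_t=\{s\colon s\geq t\}$. Further, $\ims(t)$ is the set of immediate successors of $t$, $\cf(t)$ is the cofinality of its height, and $s\wedge t=\max(\hat s\cap\hat t)$. Intervals such as $[s,t)$ refer to the tree order. An \textit{initial part} is a downward closed set. The set $I(T)$ consists of the root and the nodes on successor levels.

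Trees carry the \textit{coarse wedge topology}, generated by the sets $V_s$, $s\in I(T)$, and their complements. This topology is compact Hausdorff, and every $V_t$ is closed. A local base at $t$ is given by the sets $V_s\setminus\bigcup_{r\in F}V_r$, where $s\in I(T)\cap\hat t$ and $F\subseteq\ims(t)$ is finite. We put
\[
E(T)=\{t\in T\colon \cf(t)\geq\omega_1\},\qquad R(T)=\{t\in E(T)\colon\ims(t)\neq\emptyset\},
\]
and $D(T)=T\setminus E(T)$. The tree is an \textit{$r$-tree} if $\ims(t)$ is finite for all $t\in E(T)$. Every Valdivia tree is an $r$-tree, by \cite[Theorem 3.1]{S1}.

\begin{fact}\label{f: basic}
Let $t\in E(T)$.
\begin{enumerate}[\rm(i)]
\item The set $T\setminus V_t$ is countably closed.
\item If $S\subseteq T$ is closed and $t\in\overline{S\setminus V_t}$, then $t\in\overline{S\cap D(T)}$.
\end{enumerate}
\end{fact}

Item (i) is \cite[Fact 2.1]{RS1}. In (ii), by \cite[Lemma 2.2]{RS1}, $S$ contains a closed unbounded subset of $[0_T,t)$, and the nodes of countable cofinality in that subset converge to $t$.

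\begin{definition}
Let $A\subseteq E(T)$. A map $f\colon A\to T$ is \textit{regressive} if $f(t)<t$ for all $t\in A$. The set $A$ is \textit{free} if it admits an injective regressive map.
\end{definition}

Thus $A$ is free when the sets $[0_T,t)$, $t\in A$, have a transversal. The name, and the decomposition method in the next two lemmas, come from the theory of transversals \cite{Sh}.

If $R(T)$ is free, then $\htte(T)\leq\omega_2$. Indeed, a node on level $\omega_2$ would yield an injective regressive function on $\{\alpha<\omega_2\colon\cf(\alpha)=\omega_1\}$, contrary to Fodor's lemma. When $\htte(T)\leq\omega_2$, every chain has cardinality at most $\omega_1$, since it has a supremum.

Given a regressive map $f$ on $A$, join $t,u\in A$ by an edge if the intervals $[f(t),t]$ and $[f(u),u]$ meet. We call the connected components of this graph \textit{$f$-components}. Suppose that $\htte(T)\leq\omega_2$ and that the fibres of $f$ have cardinality at most $\kappa$, where $\kappa\geq\omega_1$. Then each node $s$ lies in at most $\kappa$ of the intervals, because $s\in[f(t),t]$ implies $f(t)\in\hat s$. Hence all $f$-components have cardinality at most $\kappa$.

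\begin{lemma}\label{l: free}
Let $\htte(T)\leq\omega_2$ and $A\subseteq E(T)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $A$ is free.
\item $A$ admits a regressive map whose fibres have cardinality at most $\omega_1$.
\item There are a regressive map $g$ on $A$ and a map $\rho\colon A\to\omega_1$ such that
\begin{enumerate}[\rm(a)]
\item each node belongs to only finitely many of the intervals $[g(t),t)$, $t\in A$;
\item if $t,u\in A$ and $u\in[g(t),t)$, then $\rho(t)<\rho(u)$.
\end{enumerate}
\end{enumerate}
In particular, subsets of $E(T)$ of cardinality at most $\omega_1$ are free, and so are unions of $\omega_1$ free sets.
\end{lemma}

\begin{proof}
Both (i) and (iii) clearly imply (ii). Let $f$ be as in (ii), and choose $\rho\colon A\to\omega_1$ injective on each $f$-component. Say that $u$ is \textit{earlier} than $t$ if they lie in the same component and $\rho(u)<\rho(t)$. Only countably many nodes are earlier than a given one.

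For (i), choose recursively a node in the uncountable set $[f(t),t)$ that differs from the nodes chosen for all earlier $u$. Intervals from different components are disjoint, so the resulting map is injective.

For (iii), use $\cf(t)=\omega_1$ to pick $g(t)\in[f(t),t)$ with $g(t)>t\wedge u$ for every earlier $u\notin V_t$. (A similar bound on meets is used in \cite[Section 3]{S2}.) Then
\begin{equation}\label{e: earlier}
\text{if $u$ is earlier than $t$ and $u\geq g(t)$, then $u>t$.}
\end{equation}
If $u\in A\cap[g(t),t)$, then $u$ and $t$ are distinct nodes of one component, and $u$ is not earlier than $t$ by \eqref{e: earlier}. This proves (b). Suppose that a node $s$ belongs to $[g(t_n),t_n)$ for infinitely many distinct $t_n$. These nodes lie in one component, so we may assume that $t_n$ is earlier than $t_{n+1}$. As $t_n>s\geq g(t_{n+1})$, we get $t_n>t_{n+1}$ for all $n$, which is impossible. This proves (a).
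\end{proof}

An initial part $N$ of $T$ will be called \textit{$A$-closed} if it contains every $t\in A$ with $[0_T,t)\subseteq N$.

\begin{lemma}\label{l: gluing}
Let $\htte(T)\leq\omega_2$ and $A\subseteq E(T)$. Let $(N_\alpha)_{\alpha<\lambda}$ be an increasing chain of $A$-closed initial parts with union $N$, such that $N_\alpha=\bigcup_{\beta<\alpha}N_\beta$ whenever $\cf(\alpha)\geq\omega_1$. If every $A\cap N_\alpha$ is free, then $A\cap N$ is free.
\end{lemma}

\begin{proof}
Let $f_\alpha$ be an injective regressive map on $A\cap N_\alpha$. For $s\in N$, let $\alpha(s)$ be the least $\alpha$ with $s\in N_\alpha$. Fix $t\in A\cap N$ and put $\alpha=\alpha(t)$. For $\beta<\alpha$, the $A$-closed set $N_\beta$ omits $t$, so it meets $[0_T,t)$ in a bounded set. Since $\cf(\alpha)\leq\omega$, there is $f(t)\in[f_\alpha(t),t)$ outside $\bigcup_{\beta<\alpha}N_\beta$. Thus $\alpha(f(t))=\alpha(t)$. It follows that $f_{\alpha(s)}$ maps the fibre $f^{-1}(s)$ injectively into $\hat s$, and Lemma \ref{l: free} applies.
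\end{proof}

We now turn freeness into a point countable separating family. The isolated points of a closed set are treated separately, as in \cite[Proposition 2.3]{RS1}.

\begin{proposition}\label{p: sufficient}
Let $T$ be an $r$-tree such that $R(T)$ is free. Then every closed subset of $T$ is Valdivia, and $D(T)$ is Corson countably compact.
\end{proposition}

\begin{proof}
Recall that $\htte(T)\leq\omega_2$. Let $S\subseteq T$ be closed, and let $P$ be the set of isolated points of $S$ that belong to $E(T)$. For $t\in P$ there is $s<t$ with $S\cap V_s\subseteq V_t$, and the same $s$ cannot serve two different nodes of $P$. Hence $P$ is free, and so is $A=R(T)\cup P$. Take $g$ and $\rho$ for $A$ as in Lemma \ref{l: free}(iii).

For $t\in A$, let $Z_t=V_t$ if $t\in P$, and $Z_t=V_t\setminus\{t\}$ otherwise. As $\ims(t)$ is finite, $S\cap Z_t$ is clopen in $S$. For $s\in I(T)$ put
\[
F_s=\{t\in A\colon g(t)<s<t\},\qquad U_s=(S\cap V_s)\setminus\bigcup_{t\in F_s}Z_t .
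\]
Each $F_s$ is finite, so $\U=\{U_s\colon s\in I(T)\}\cup\{\{t\}\colon t\in P\}$ consists of clopen subsets of $S$.

We first check that $\U$ separates the points of $S$. It suffices to show that the algebra $\mathcal B$ of subsets of $S$ generated by $\U$ contains $S\cap V_s$ for all $s\in I(T)$. Since
\begin{equation}\label{e: cone}
S\cap V_s=U_s\cup\bigcup_{t\in F_s}(S\cap Z_t),
\end{equation}
we only need that $S\cap Z_u\in\mathcal B$ for all $u\in A$. We use induction on $\rho(u)$. If $r\in\ims(u)$ and $t\in F_r$, then $u\in[g(t),t)$, so $\rho(t)<\rho(u)$. By \eqref{e: cone} and the inductive hypothesis, $S\cap V_r\in\mathcal B$. The set $S\cap Z_u$ is the union of these finitely many sets, together with $\{u\}$ if $u\in P$. So it belongs to $\mathcal B$.

Next, each point $x$ of $Y=(S\cap D(T))\cup P$ lies in only countably many members of $\U$. Otherwise $\{s\in I(T)\colon x\in U_s\}$ is an uncountable subset of $\hat x$. Let $t\in E(T)$ be the supremum of its first $\omega_1$ elements. Either $t<x$, and then $t\in R(T)$, or $t=x$, and then $t\in P$. In both cases $t\in A$ and $x\in Z_t$. Pick $s\in I(T)$ with $g(t)<s<t$ and $x\in U_s$. Then $t\in F_s$, so $x\notin U_s$, a contradiction.

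Finally, $Y$ is dense in $S$. Indeed, a point $t\in S\setminus Y$ belongs to $E(T)$ and is not isolated in $S$. As $V_t\setminus\{t\}$ is closed, $t\in\overline{S\setminus V_t}$, and Fact \ref{f: basic}(ii) gives $t\in\overline Y$.

Thus the characteristic functions of the members of $\U$ embed $S$ in $[0,1]^{\U}$ and send the dense set $Y$ into $\Sigma(\U)$. So $S$ is Valdivia.

For $S=T$ we have $Y=D(T)$. If $t\in E(T)$, then $T\setminus\{t\}=(T\setminus V_t)\cup(V_t\setminus\{t\})$ is countably closed by Fact \ref{f: basic}(i). Hence $D(T)$ is countably closed in $T$, and therefore countably compact.
\end{proof}

\section{Weakly Corson compacta}\label{s: general}

The finer topology used in \cite{RS1} has a counterpart on every compact space.

\begin{definition}
For a compact space $K$, let $K_\sigma$ be the set $K$ with the topology whose closed sets are the countably closed subsets of $K$.
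\end{definition}

This topology is finer than that of $K$, and we do not assume it to be regular. A countable set has the same closure in $K$ and in $K_\sigma$, so the two topologies agree on countable sets. We shall use the fact that a completely regular quotient of a Corson countably compact space is Corson countably compact \cite[Lemma 2.1]{K1}.

\begin{theorem}\label{t: general}
For a compact space $K$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $K$ is weakly Corson.
\item $K_\sigma$ is Corson countably compact.
\item $K_\sigma$ is completely regular, and $\beta K_\sigma$ is Valdivia with $K_\sigma$ as a $\Sigma$-subset.
\item There is an injection of $K$ into some $\Sigma(\Gamma)$ whose restriction to every countable set is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Let $X\subseteq\Sigma(\Gamma)$ be countably compact and let $\p\colon X\to K$ be a continuous surjection. The preimage of a countably closed set is countably closed, and hence closed in the Fr\'echet--Urysohn space $X$. If $C\subseteq X$ is closed, then every countable subset of $C$ lies in a compact subset of $C$, so $\p[C]$ is countably closed. Thus $\p\colon X\to K_\sigma$ is a continuous closed surjection, and in particular a quotient map. The space $X$ is normal, being closed in $\Sigma(\Gamma)$. So the Hausdorff space $K_\sigma$ is normal too, and \cite[Lemma 2.1]{K1} applies.

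(ii)$\Leftrightarrow$(iii) was recalled at the end of the Introduction. For (ii)$\Rightarrow$(iv), take any embedding of $K_\sigma$ in $\Sigma(\Gamma)$.

(iv)$\Rightarrow$(i) Let $h$ be such an injection. If $y$ is a cluster point of a sequence $(x_n)$ in $K$, then $h(y)$ is a cluster point of $(h(x_n))$. Hence $h[K]$ is countably compact. Moreover, if $h(x_n)\to h(x)$, then $x$ is the only cluster point of $(x_n)$, and so $x_n\to x$. As $h[K]$ is Fr\'echet--Urysohn, $h^{-1}\colon h[K]\to K$ is continuous.
\end{proof}

\begin{remark}
For a tree $T$, the \textit{countably coarse wedge topology} $\ccw$ of \cite{RS1} is generated by the sets $V_t$ with $\cf(t)\neq\omega$ and their complements. All these sets are countably closed, so $\ccw$ is coarser than the topology of $T_\sigma$. Conversely, countably closed sets are $\ccw$-closed, because $\ccw$ refines the coarse wedge topology and is Fr\'echet--Urysohn \cite[Proposition 3.2]{RS1}. Hence $T_\sigma=(T,\ccw)$, and $\beta T_\sigma=\hat T$ by \cite[Theorem 3.5]{RS1}. In this sense Theorem \ref{t: general} extends \cite[Theorem 4.2]{RS1}.
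\end{remark}

The next lemma is a form of the well-known construction of retractions from elementary submodels; compare \cite{B, KM}. We need it for models of arbitrary cardinality. For $x\in\Sigma(\Gamma)$, let $x|_M$ be the point that agrees with $x$ on $\Gamma\cap M$ and vanishes elsewhere.

\begin{lemma}\label{l: model}
Let $X\subseteq\Sigma(\Gamma)$ be countably compact, let $\p\colon X\to K$ be a continuous map into a compact space, and let $M\prec H(\theta)$ contain $\Gamma$, $X$, $K$ and $\p$. For every $x\in X$, the point $x|_M$ belongs to $X$ and to the closure of $X\cap M$. If $F\in M$ is a countably closed subset of $K$ and $\p(x)\in F$, then $\p(x|_M)$ is the limit of a sequence in $F\cap M$. In particular, $\p(x|_M)\in F$.
\end{lemma}

\begin{proof}
Put $C=\p^{-1}[F]\in M$. Let $G\subseteq\Gamma$ be finite, and for $\gamma\in G\cap M$ let $J_\gamma$ be a rational open interval containing $x(\gamma)$. By elementarity there is $y\in C\cap M$ with $y(\gamma)\in J_\gamma$ for all $\gamma\in G\cap M$. The support of $y$ is a countable element of $M$, and hence a subset of $M$. So $y$ vanishes on $G\setminus M$. This shows that $x|_M$ is in the closure of $C\cap M$ in $\Sigma(\Gamma)$, and is therefore the limit of a sequence in $C\cap M$. Since $X$ is closed, $x|_M\in X$. The case $F=K$ gives the first assertion, and applying $\p$ to the sequence gives the second.
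\end{proof}

\section{Weakly Corson and Valdivia trees}\label{s: trees}

A single argument proves that freeness is necessary for each of the three classes.

\begin{proposition}\label{p: necessary}
Let $X\subseteq\Sigma(\Gamma)$ be countably compact, and let $\p\colon X\to T$ be a continuous map onto a dense subset of a tree $T$. Then the set
\[
A=\{t\in E(T)\colon V_t\cap\p[X]\neq\emptyset\}
\]
is free.
\end{proposition}

\begin{proof}
Call $M\prec H(\theta)$ \textit{suitable} if $\omega_1\cup\{\Gamma,X,T,\p\}\subseteq M$. We start with the following claim.

\smallskip\noindent\textit{Claim. Let $M$ be suitable, let $t\in E(T)$ satisfy $[0_T,t)\subseteq M$, and let $F\in M$ be a countably closed subset of $T$. If $F\cap V_t$ meets $\p[X]$, then it meets $M$.}\smallskip

Indeed, let $\p(x)\in F\cap V_t$ and $y=\p(x|_M)$. For $s<t$, the closed set $V_s$ belongs to $M$ and contains $\p(x)$, so $y\in V_s$ by Lemma \ref{l: model}. Hence $y\in V_t$. By the same lemma, $y$ is the limit of a sequence in $F\cap M$. By Fact \ref{f: basic}(i), some term of this sequence is in $V_t$. This proves the claim.

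We next show that $\htte(T)\leq\omega_2$. Suppose that $w\in\Lev_{\omega_2}(T)$. Choose a suitable $M$ such that $w\in M$ and $\delta=M\cap\omega_2$ is an ordinal less than $\omega_2$ of cofinality $\omega_1$. Let $t$, $t'$, $t''$ be the predecessors of $w$ on levels $\delta$, $\delta+1$, $\delta+2$. Then $[0_T,t)\subseteq M$. The non-empty open set $V_{t'}\setminus V_{t''}$ meets $\p[X]$ and is contained in $V_t\setminus V_w$. The claim, with $F=T\setminus V_w$, gives $z\in M\cap(V_t\setminus V_w)$. But then the height of $z\wedge w$ belongs to $M\cap[\delta,\omega_2)$, which is empty.

Now let $M$ be any suitable model. If $z\in T\cap M$, then $|\hat z|\leq\omega_1$, so $\hat z\subseteq M$. Thus $T\cap M$ is an initial part. It is $A$-closed: if $t\in A$ and $[0_T,t)\subseteq M$, the claim with $F=T$ gives $z\in M$ with $z\geq t$, whence $t\in M$.

We prove that $A\cap M$ is free by induction on $|M|$. If $|M|=\omega_1$, this follows from Lemma \ref{l: free}. Otherwise $M$ is the union of a continuous increasing chain of suitable models of smaller cardinality, and Lemma \ref{l: gluing} applies. Taking $M\supseteq T$ completes the proof.
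\end{proof}

\begin{theorem}\label{t: main}
Let $T$ be a tree.
\begin{enumerate}[\rm(i)]
\item $T$ is weakly Corson if and only if $E(T)$ is free.
\item $T$ is weakly Valdivia if and only if $R(T)$ is free. In this case every closed subset of $T$ is weakly Valdivia.
\item $T$ is Valdivia if and only if $T$ is an $r$-tree and $R(T)$ is free. In this case every closed subset of $T$ is Valdivia.
\end{enumerate}
\end{theorem}

\begin{proof}
If $T$ is weakly Corson, apply Proposition \ref{p: necessary} to a surjective $\p$; then $A=E(T)$. If $T$ is a continuous image of a Valdivia compactum, apply it to the restriction of the map to a dense $\Sigma$-subset. For $t\in R(T)$ the set $V_t$ has non-empty interior, so now $R(T)\subseteq A$. Since Valdivia trees are $r$-trees, all the conditions are necessary. The rest of (iii) is Proposition \ref{p: sufficient}.

To finish (i) and (ii) we vary the construction of $\hat T$ in \cite{RS1}. Let $A$ be a free set with $R(T)\subseteq A\subseteq E(T)$. Form a tree $T_A$ by inserting, for each $t\in A$, a new node $t^-$ above all the predecessors of $t$, with $t$ as its only immediate successor. This tree is rooted and chain complete. Its nodes of uncountable cofinality are the new nodes and the elements of $E(T)\setminus A$, and the latter are maximal. So $T_A$ is an $r$-tree and $R(T_A)=\{t^-\colon t\in A\}$. This set is free, since an injective regressive map $f$ on $A$ gives the map $t^-\mapsto f(t)$. Thus Proposition \ref{p: sufficient} applies to $T_A$.

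Let $\pi\colon T_A\to T$ fix the old nodes and send $t^-$ to $t$. If $s\in I(T)$, then $s\in I(T_A)$ and $\pi^{-1}[V_s]$ is the cone above $s$ in $T_A$. Hence $\pi$ is a continuous surjection.

If $R(T)$ is free, take $A=R(T)$. Each closed $S\subseteq T$ is then the image of the Valdivia compactum $\pi^{-1}[S]$. If $E(T)$ is free, take $A=E(T)$. Then $D(T_A)$ consists of all the old nodes, so $T$ is the image of the Corson countably compact space $D(T_A)$.
\end{proof}

\begin{example}
By Theorem \ref{t: main}, the trees that are counterexamples to \cite[Question 2]{K1} are exactly those for which $R(T)$ is free and $E(T)$ is not. The example of \cite{RS1} can now be checked directly. For $T=2^{\leq\omega_1}$ we have $R(T)=\emptyset$ and $E(T)=2^{\omega_1}$. Suppose that $f$ is an injective regressive map on $E(T)$. Define $b\in2^{\omega_1}$ recursively by $b(\alpha)=1-c(\alpha)$ if $b\rest\alpha=f(c)$ for some, necessarily unique, $c$, and by $b(\alpha)=0$ otherwise. If $\alpha$ is the height of $f(b)$, we get $b(\alpha)=1-b(\alpha)$, which is absurd.
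\end{example}

Scattered trees of height less than $\omega_2$ were treated in \cite{RS2}. Our criteria cover the last possible height as well.

\begin{corollary}
Every scattered tree of height at most $\omega_2$ is weakly Corson. If it is an $r$-tree, then it is Valdivia.
\end{corollary}

\begin{proof}
For $t\in E(T)$ choose $f(t)<t$ such that all points of $V_{f(t)}\setminus V_t$ have smaller Cantor--Bendixson rank than $t$. If $t$ and $u$ were incomparable with $f(t)=f(u)$, each would have smaller rank than the other. So the fibres of $f$ are chains, and $E(T)$ is free by Lemma \ref{l: free}.
\end{proof}

\section{Trees of height \texorpdfstring{$\omega_2$}{omega 2}}\label{s: omega2}

We first translate the hypothesis of Question \ref{q: Somaglia}.

\begin{lemma}\label{l: level}
Let $\htte(T)\leq\omega_2$ and $B\subseteq E(T)\cap\Lev_\alpha(T)$. Then $B$ is a union of $\omega_1$ relatively discrete sets if and only if it is free.
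\end{lemma}

\begin{proof}
If $B'\subseteq B$ is relatively discrete, then each $t\in B'$ has a predecessor $s$ with $V_s\cap B'=\{t\}$, so $B'$ is free. By Lemma \ref{l: free}, a union of $\omega_1$ such sets is free. Conversely, let $f$ be an injective regressive map on $B$. For $\xi<\alpha$, let $B_\xi$ be the set of those $t\in B$ for which $f(t)$ has height $\xi$. The sets $V_{f(t)}$, $t\in B_\xi$, are pairwise disjoint neighbourhoods of the respective nodes $t$. So each $B_\xi$ is relatively discrete, and $|\alpha|\leq\omega_1$.
\end{proof}

Question \ref{q: Somaglia} therefore asks whether $R(T)$ must be free when its trace on each level is free. If $\htte(T)<\omega_2$, there are at most $\omega_1$ levels, and we recover \cite[Theorem 3.2]{S2}. At height $\omega_2$ two set-theoretic principles become relevant.

Given a sequence $(a_\xi)_{\xi<\omega_2}$ of countable subsets of $\omega_2$, call $\delta<\omega_2$ \textit{approachable} if it has a cofinal subset $c_\delta$ of order type $\omega_1$ such that $c_\delta\cap\gamma\in\{a_\xi\colon\xi<\delta\}$ for all $\gamma<\delta$. This notion is due to Shelah; see \cite[Section 1]{MV}. Consider the statement
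\begin{equation}\label{e: A}\tag{A}
\text{for some such sequence, the approachable ordinals form a stationary set.}
\end{equation}
It is well known that \eqref{e: A} holds if $2^\omega\leq\omega_2$. Indeed, let $(a_\xi)$ list all countable subsets of $\omega_2$. Inside a given closed unbounded set, choose an increasing sequence $(\gamma_i)_{i<\omega_1}$ with $\{\gamma_j\colon j<i\}\in\{a_\xi\colon\xi<\gamma_i\}$ for all $i$. Its supremum is approachable.

A model $M$ is \textit{$\omega_1$-guessing} if the following holds. Whenever $b\subseteq M$ is a subset of some element of $M$, and $b\cap a\in M$ for all countable $a\in M$, there is $c\in M$ with $b=c\cap M$. The principle $\GM$ states that, for all sufficiently large regular $\theta$, stationarily many $M\prec H(\theta)$ of cardinality $\omega_2$, with $\omega_2\subseteq M$, are unions of increasing chains $(M_\xi)_{\xi<\omega_2}$ of $\omega_1$-guessing models of cardinality $\omega_1$ that are continuous at ordinals of cofinality $\omega_1$. Its consistency relative to two supercompact cardinals is the main theorem of \cite{MV}. The next proof adapts the usual argument that guessing models yield branches through trees \cite{VW, MV}.

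\begin{lemma}\label{l: guessing}
Assume $\GM$, and let $\htte(T)\leq\omega_2$. Every $B\subseteq T$ with $|B|\leq\omega_2$ is contained in an $E(T)$-closed initial part $N$ such that $E(T)\cap N$ is free.
\end{lemma}

\begin{proof}
Take $M=\bigcup_{\xi<\omega_2}M_\xi$ as above with $T,B\in M$. Then $B\subseteq M$. Keeping only the indices of cofinality $\omega_1$ in an appropriate closed unbounded set, we may assume that $\omega_1\cup\{T\}\subseteq M_\xi\prec H(\theta)$ for all $\xi$. Then $N_\xi=T\cap M_\xi$ is an initial part of $T$.

We check that $N_\xi$ is $E(T)$-closed. Let $t\in E(T)$, and suppose that $b=[0_T,t)\subseteq M_\xi$. If $a\in M_\xi$ is countable, some $s<t$ is an upper bound for $a\cap b$, so $a\cap b=a\cap\hat s\in M_\xi$. Hence $b=c\cap M_\xi$ for some $c\in M_\xi$, and we may assume that $c\subseteq T$. By elementarity $c$ is a chain. Thus $|c|\leq\omega_1$, and so $c\subseteq M_\xi$. It follows that $b=c$ and $t=\sup c\in M_\xi$.

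Put $N=\bigcup_{\xi<\omega_2}N_\xi$. It is $E(T)$-closed, because each chain in $N$ lies in some $N_\xi$. Since $|N_\xi|\leq\omega_1$, Lemmas \ref{l: free} and \ref{l: gluing} show that $E(T)\cap N$ is free.
\end{proof}

\begin{theorem}\label{t: independence}
\begin{enumerate}[\rm(i)]
\item If \eqref{e: A} holds, in particular if $2^\omega\leq\omega_2$, or if there is an $\omega_2$-Aronszajn tree, then Question \ref{q: Somaglia} has a negative answer. In fact, some tree satisfying its hypotheses is not weakly Valdivia.
\item If $\GM$ holds, then Question \ref{q: Somaglia} has a positive answer.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{t: main} and Lemma \ref{l: level}, we need an $r$-tree $T$ of height $\omega_2$ such that $R(T)$ is free on each level but is not free.

Assume \eqref{e: A}, and let $S$ be the stationary set of approachable ordinals. For $\delta\in S$ define $t_\delta\colon\delta+1\to\omega_2$ by
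\[
t_\delta(\zeta)=\min\big((c_\delta\cup\{\delta\})\setminus\zeta\big).
\]
Let $T$ consist of all functions $u$ with ordinal domain such that, for each $\gamma$ in the domain, $u\rest(\gamma+1)$ is a restriction of some $t_\delta$. Order $T$ by extension.

Every $u\in T$ is non-decreasing and satisfies $u(\zeta)\geq\zeta$. If $u$ were defined on all of $\omega_2$, the range of some $u\rest(\gamma+1)$ would thus have order type greater than $\omega_1+1$. This is impossible, as the range of $t_\delta$ has order type $\omega_1+1$. So $T$ is a rooted, chain complete tree of height $\omega_2$.

Let $u\in R(T)\cap\Lev_\gamma(T)$ and $v\in\ims(u)$. Then $v=t_\delta\rest(\gamma+1)$ for some $\delta\in S$ with $\delta\geq\gamma$. If $\delta=\gamma$, then $v=t_\gamma$. If $\delta>\gamma$, then $c_\delta\cap\gamma$ is countable, hence bounded in $\gamma$, and $v$ is constant on $[\eta,\gamma]$ for some $\eta<\gamma$. In particular $u$ has at most two immediate successors, so $T$ is an $r$-tree. Moreover, with at most one exception, each $u\in R(T)\cap\Lev_\gamma(T)$ is constant on some $[\eta_u,\gamma)$ with $\eta_u<\gamma$. On these nodes the map $u\mapsto u\rest(\eta_u+1)$ is injective and regressive. Hence $R(T)\cap\Lev_\gamma(T)$ is free.

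Now let $f$ be any regressive map on $R(T)$. For $\delta\in S$, the node $t_\delta\rest\delta$ is in $R(T)$. Choose $\eta_\delta,\xi_\delta<\delta$ with
\[
f(t_\delta\rest\delta)=t_\delta\rest\eta_\delta,\qquad c_\delta\cap\big(t_\delta(\eta_\delta)+1\big)=a_{\xi_\delta}.
\]
For $\zeta<\eta_\delta$ we have $t_\delta(\zeta)=\min(a_{\xi_\delta}\setminus\zeta)$, so the pair $(\eta_\delta,\xi_\delta)$ determines $f(t_\delta\rest\delta)$. By Fodor's lemma this pair is constant on a stationary set. Thus $f$ is not injective.

Assume instead that $T_0$ is an $\omega_2$-Aronszajn tree (of course, not chain complete). As usual, we may suppose that distinct nodes on a limit level have distinct sets of predecessors. Let $T$ be the set of downward closed chains of $T_0$, including the empty one, ordered by inclusion. It is a rooted, chain complete tree of height $\omega_2$, and its limit nodes have at most one immediate successor. Each level contains at least one and at most $\omega_1$ non-maximal nodes, so $R(T)$ is free on each level. Choose $u_\delta\in R(T)\cap\Lev_\delta(T)$ for each $\delta<\omega_2$ of cofinality $\omega_1$. If $f$ is regressive, Fodor's lemma gives $\omega_2$ indices $\delta$ for which the non-maximal nodes $f(u_\delta)$ lie on one level. Again $f$ is not injective.

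(ii) Let $T$ satisfy the hypotheses of Question \ref{q: Somaglia}. By Lemma \ref{l: level}, there is a regressive map $f$ on $R(T)$ that is injective on each level. Its fibres have cardinality at most $\omega_2$, and hence so do the $f$-components. By Lemma \ref{l: guessing}, each component $C$ admits an injective regressive map $f_C$. For $t\in C$ put $g(t)=\max\{f(t),f_C(t)\}$. Since $g(t)\in[f(t),t)$, each fibre $g^{-1}(s)$ lies in a single component $C$, and $f_C$ maps it injectively into $\hat s$. By Lemma \ref{l: free}, $R(T)$ is free, and $T$ is Valdivia by Theorem \ref{t: main}.
\end{proof}

Large cardinals cannot be avoided for the positive answer: if there are no $\omega_2$-Aronszajn trees, then $\omega_2$ is weakly compact in $L$ \cite{M}.

\begin{remark}
Assume $\GM$, and let $T$ have height and weight at most $\omega_2$. Then $|I(T)|\leq\omega_2$, and Lemma \ref{l: guessing} with $B=I(T)$ shows that $E(T)$ is free. So, consistently, no tree of weight at most $\omega_2$ is a counterexample to \cite[Question 2]{K1}. We do not know whether ZFC provides a counterexample of weight $\omega_1$ among general compacta.
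\end{remark}

\section{\texorpdfstring{$G_\delta$}{G delta} points}\label{s: gdelta}

We now answer \cite[Question 1]{K1}. Besides the partial answers quoted in the Introduction, Kalenda \cite{K3} proved that a compactum covered by countably many Corson countably compact subspaces has a dense set of $G_\delta$ points. The next theorem contains all these results. Its proof combines Lemma \ref{l: model} with the familiar device of shrinking closed $G_\delta$ sets so as to avoid small subspaces; compare \cite{TT}.

\begin{theorem}\label{t: Gdelta}
Let $K$ be a compact space covered by at most $\omega_1$ subspaces, each of which is a continuous image of a Corson countably compact space. Then the $G_\delta$ points of $K$ are dense in $K$. In particular, this holds for every weakly Corson compact space.
\end{theorem}

\begin{proof}
For $i<\omega_1$, let $X_i\subseteq\Sigma(\Gamma_i)$ be countably compact and let $\p_i\colon X_i\to K$ be continuous, with $K=\bigcup_{i<\omega_1}\p_i[X_i]$. If the conclusion fails, there is a non-empty closed $G_\delta$ set $F_0\subseteq K$ that contains no $G_\delta$ point of $K$.

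Let $F\subseteq F_0$ be a non-empty closed $G_\delta$ set and let $L\subseteq K$ be compact and metrisable. Then $F\not\subseteq L$, since otherwise the points of $F$ would be $G_\delta$ in $F$, and hence in $K$. So $F$ has a non-empty closed $G_\delta$ subset disjoint from $L$. By iteration and compactness, such a subset can be chosen disjoint from countably many given metrisable compacta.

We construct recursively an increasing chain $(M_\alpha)_{\alpha<\omega_1}$ of countable elementary submodels of $H(\theta)$, with $\alpha\subseteq M_\alpha$, and a decreasing chain $(F_\alpha)_{\alpha<\omega_1}$ of non-empty closed $G_\delta$ sets. Let $M_0$ contain $K$ and the sequence $(\Gamma_i,X_i,\p_i)_{i<\omega_1}$. At limit stages take unions of the models and intersections of the sets. Given $M_\alpha$ and $F_\alpha$, the sets
\[
L_{i,\alpha}=\p_i\big[\,\overline{X_i\cap M_\alpha}\,\big],\qquad i<\alpha,
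\]
are compact and metrisable. Choose $F_{\alpha+1}\subseteq F_\alpha$ disjoint from all of them, and then choose $M_{\alpha+1}$ with $F_{\alpha+1}\in M_{\alpha+1}$.

By compactness there is a point in $\bigcap_{\alpha<\omega_1}F_\alpha$. Write it as $\p_i(x)$ with $x\in X_i$. As $x$ has countable support, there is $\alpha>i$ such that $x|_{M_\alpha}=x|_{M_{\alpha+1}}$. Call this point $y$. Lemma \ref{l: model} for $M_\alpha$ gives $\p_i(y)\in L_{i,\alpha}$. The same lemma for $M_{\alpha+1}$ gives $\p_i(y)\in F_{\alpha+1}$. These two sets are disjoint, a contradiction.
\end{proof}

The bound $\omega_1$ is the best that ZFC can give. If $2^{\omega_1}=\omega_2$, then $\{0,1\}^{\omega_1}$ is a union of $\omega_2$ singletons and has no $G_\delta$ points.

\begin{thebibliography}{99}

\bibitem{B} I.~Bandlow, \emph{A characterization of Corson-compact spaces}, Comment. Math. Univ. Carolin. \textbf{32} (1991), 545--550.

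\bibitem{C} H.H.~Corson, \emph{Normality in subsets of product spaces}, Amer. J. Math. \textbf{81} (1959), 785--796.

\bibitem{K2} O.F.K.~Kalenda, \emph{Valdivia compact spaces in topology and Banach space theory}, Extracta Math. \textbf{15} (2000), 1--85.

\bibitem{K1} O.F.K.~Kalenda, \emph{On the class of continuous images of Valdivia compacta}, Extracta Math. \textbf{18} (2003), 65--80.

\bibitem{K3} O.F.K.~Kalenda, \emph{Note on countable unions of Corson countably compact spaces}, Comment. Math. Univ. Carolin. \textbf{45} (2004), 499--507.

\bibitem{KM} W.~Kubi\'s and H.~Michalewski, \emph{Small Valdivia compact spaces}, Topology Appl. \textbf{153} (2006), 2560--2573.

\bibitem{M} W.~Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic \textbf{5} (1972), 21--46.

\bibitem{MV} R.~Mohammadpour and B.~Veli\v{c}kovi\'c, \emph{Guessing models and the approachability ideal}, arXiv:1802.10125.

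\bibitem{RS1} T.~Russo and J.~Somaglia, \emph{Weakly Corson compact trees}, arXiv:2106.11830.

\bibitem{RS2} T.~Russo and J.~Somaglia, \emph{Banach spaces of continuous functions without norming Markushevich bases}, arXiv:2305.11737.

\bibitem{Sh} S.~Shelah, \emph{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. \textbf{21} (1975), 319--349.

\bibitem{S1} J.~Somaglia, \emph{New examples of non-commutative Valdivia compact spaces}, arXiv:1703.05655.

\bibitem{S2} J.~Somaglia, \emph{On compact trees with the coarse wedge topology}, arXiv:1803.11107.

\bibitem{TT} M.G.~Tkachenko and V.V.~Tkachuk, \emph{Dyadicity index and metrizability of compact continuous images of function spaces}, Topology Appl. \textbf{149} (2005), 243--257.

\bibitem{VW} M.~Viale and C.~Wei\ss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. \textbf{228} (2011), 2672--2687.

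\end{thebibliography}

\end{document}
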